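\documentclass[12pt]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of explicit contraction rates]{A short proof of
explicit contraction rates for degenerate diffusions on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $dX_t=-X_t\,dt+b(X_t)\,dt+\sqrt2\,dW_t$ on a Hilbert space, where
the trace-class noise is non-degenerate on finitely many modes and $b$
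contracts the remaining ones. Under a geometric drift condition, Zimmer
proved a Kantorovich contraction for this equation with an explicit rate.
We give a short proof by differentiating the transportation cost at time
zero. For that purpose it is enough to reflect the noise in a single fixed
hyperplane. No switching between couplings, regularization or local time
is needed. The proof recovers the original distance and rate, and also
allows somewhat better constants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a real separable Hilbert space and let $(W_t)$ be a Wiener
process on $\HH$ with trace-class covariance $\G$. Choose an orthonormal
basis $(\mathbf e_k)$ with $\G\mathbf e_k=\lambda_k\mathbf e_k$. For a
Lipschitz map $b:\HH\to\HH$, the equation
\begin{equation}\label{sde}
 dX_t=-X_t\,dt+b(X_t)\,dt+\sqrt2\,dW_t
\end{equation}
has a unique continuous strong solution for each starting point. The
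solutions form a Feller, and hence strong Markov, process with transition
kernels $(p_t)$, see \cite{DZ}. Fix $n\ge1$, let $\HH^l$ be the span of
$\mathbf e_1,\dots,\mathbf e_n$ and let $\HH^h$ be its orthogonal
complement. We decompose $x=x^l+x^h$ accordingly and adopt the two standing
hypotheses of Zimmer \cite{Z}.

\begin{assumption}\label{A1}
For some constants $H_l,L_l,L_h\ge0$ and $0\le H_h<1$, and all $x,y\in\HH$,
\begin{align*}
 |b^h(x)-b^h(y)|&\le H_l|x^l-y^l|+H_h|x^h-y^h|,\\
 |b^l(x)-b^l(y)|&\le L_l|x^l-y^l|+L_h|x^h-y^h|.
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
The number $\lambda_\star=\min\{\lambda_1,\dots,\lambda_n\}$ is positive.
\end{assumption}

The main result of \cite{Z}, Theorem 2 there, says that these hypotheses
and a geometric drift condition make $(p_t)$ contract an explicit
transportation cost at an explicit rate. Theorem 1 there is the
counterpart for drifts which contract at large distances. The proofs build
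a coupling which is good for all times. It is driven by two Wiener
processes, and cut-off functions move it between synchronous coupling and
reflection in a state-dependent hyperplane. The coupled process visits the
singularities of the cost. Its analysis therefore involves a smoothing of
the norm, the It\^o--Tanaka and occupation time formulas, and a final
limit in the cut-off parameter.

We prove both theorems at once without these ingredients. By the semigroup
property, only the derivative of the transportation cost at time zero has
to be estimated, for one pair $(x,y)$ of starting points at a time. The
estimate need not be uniform in $(x,y)$, and the couplings for different
pairs need not fit together. So we drive the two solutions by $W$ and by a
fixed linear image of $W$, and stop before any singularity is reached. The
triangle inequality bounds their distance by a real It\^o process, and the
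ordinary It\^o formula does the rest.

\medskip
\textbf{Outline.} Section \ref{secResults} contains the two theorems,
Section \ref{secCouplings} the coupling and Section \ref{secProofs} the
proof. Section \ref{secApplications} treats the one-sided hypotheses which
arise in sampling problems. We first describe where the ideas come from.

\medskip
Reflection coupling is due to Lindvall and Rogers \cite{LR}. Couplings
which act on the low modes and let the drift contract the high modes go
back to Mattingly \cite{M} and Hairer \cite{H}. The concave function below
is Eberle's construction \cite{E}, and its product with a Lyapunov weight
comes from \cite{HMS,EGZ}. The weighted norm, the inequality of Lemma
\ref{lemNorm} and the form of the cost are taken from \cite{Z}. We claim no
novelty for any of these. Regularized mixtures of reflection and
synchronous coupling, as in \cite{E,Z}, are still in use for degenerate
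diffusions, see e.g.\ \cite{HL}. General Harris type theorems
\cite{HMS,DG} take a local contraction estimate as an input and lead to
other costs and constants.

The passage from time zero to all times is also a known principle.
Veysseire \cite{Ve} proved it for metrics on Polish spaces. Derivatives of
transportation costs along Markov evolutions are studied in \cite{ACJ}
and, for general costs on locally compact spaces, in \cite{LT}. Our cost
need not be a metric and our space need not be locally compact, but a
crude a priori bound lets us prove what we need in a few lines. Choosing
the reflection at a single pair of points is familiar from one-step
couplings of Euler schemes \cite{MMS} and from the doubling of variables
in maximum principle arguments \cite{P,PR}. The contribution of this note
is to show that this point of view removes the technical part of \cite{Z}.

\section{Main Results}

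\subsection{Results}\label{secResults}

Set
\[
 \alpha=\frac{1+L_h}{1-H_h}\ge1,\qquad \beta=\alpha H_l+L_l-1,\qquad
 |x|_\alpha=|x^l|+\alpha|x^h|.
\]
The norm $|\cdot|_\alpha$ is equivalent to $|\cdot|$. As in both theorems
of \cite{Z}, we suppose throughout that $\beta\ge0$.

\begin{lemma}\label{lemNorm}
Under Assumption \ref{A1}, all $x,y\in\HH$ satisfy
\[
 a(x,y):=|b(x)-b(y)|_\alpha-|x-y|_\alpha\ \le\ \beta|x^l-y^l|-|x^h-y^h|.
\]
\end{lemma}

\begin{proof}
Add $\alpha$ times the first inequality of Assumption \ref{A1} to the
second, and use $\alpha H_l+L_l=1+\beta$ and $\alpha H_h+L_h=\alpha-1$.
\end{proof}

For a continuous cost $d:\HH\times\HH\to[0,\infty)$, let $\W_d(\mu,\nu)$
be the infimum of $\int d(x,y)\,\Gamma(dx\,dy)$ over the couplings
$\Gamma$ of $\mu$ and $\nu$. Both theorems use costs built from the
following function. Given $R>0$ and $\kappa\ge0$, define for $0\le r\le R$
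\begin{gather*}
 \phi(r)=\exp\Big(-\frac{\beta r^2}{8\lambda_\star}-\kappa r\Big),\qquad
 \Phi(r)=\int_0^r\phi(s)\,ds,\qquad
 \gamma^{-1}=\int_0^R\frac{\Phi(s)}{\phi(s)}\,ds,\\
 f(r)=\int_0^r\phi(s)\Big(1-\frac\gamma2\int_0^s
 \frac{\Phi(v)}{\phi(v)}\,dv\Big)\,ds.
\end{gather*}
The last bracket decreases from $1$ to $1/2$. Thus $f$ is smooth,
increasing and concave on $[0,R]$, with $f(0)=0$, $f'(R)=\phi(R)/2$ and
\begin{equation}\label{fbounds}
 \phi(R)/2\le\phi(r)/2\le f'(r)\le\phi(r),\qquad f(r)\le\Phi(r)\le r.
\end{equation}
Differentiation gives
\begin{equation}\label{fode}
 4\lambda_\star\big(f''(r)+\kappa f'(r)\big)+\beta rf'(r)
 =-2\lambda_\star\gamma\,\Phi(r)\le-2\lambda_\star\gamma\,f(r).
\end{equation}
Also, $\gamma^{-1}\le e^{\kappa R}\int_0^R
s\,e^{\beta s^2/(8\lambda_\star)}ds$ implies
$\lambda_\star\gamma\ge\beta\phi(R)/4$, which yields the lower bounds on
the rates stated below.

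The first theorem concerns drifts which contract at large distances.

\begin{assumption}\label{A3}
For some $R>0$ and $0\le M<1$, we have
$|b(x)-b(y)|_\alpha\le M|x-y|_\alpha$ whenever $|x-y|_\alpha\ge R$.
\end{assumption}

\begin{theorem}[cf.\ {\cite[Theorem 1]{Z}}]\label{T1}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Take
$\kappa=0$, continue $f$ to $[R,\infty)$ with constant slope $\phi(R)/2$,
and consider the metric $d(x,y)=f(|x-y|_\alpha)$. For all probability
measures $\mu,\nu$ with finite first moments,
\begin{equation}\label{contraction}
 \W_d(\mu p_t,\nu p_t)\le e^{-ct}\,\W_d(\mu,\nu),\qquad t\ge0,
\end{equation}
where
\[
 c=\min\Big\{\frac{(1-M)\phi(R)}2,\frac{\phi(R)}{2\alpha},
 2\lambda_\star\gamma\Big\}
 \ge\frac12\,e^{-\beta R^2/(8\lambda_\star)}
 \min\Big\{1-M,\frac1\alpha,\beta\Big\}.
\]
\end{theorem}

For the main theorem, let $V:\HH\to[1,\infty)$ be twice continuously
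Fr\'echet differentiable, with $\D V$ and $\D^2V$ bounded on bounded sets.
The generator of \eqref{sde} acts on $V$ by
\begin{equation}\label{generator}
 \LL V(x)=\ip{\D V(x)}{-x+b(x)}
 +\sum_k\lambda_k\,\D^2V(x)[\mathbf e_k,\mathbf e_k].
\end{equation}

\begin{assumption}\label{A4}
We have $\LL V\le C-\eta V$ for some $C,\eta>0$. In addition,
$V(x)\to\infty$ as $|x|\to\infty$, and $\theta=\sup|\D V|/V$ is finite.
\end{assumption}

It\^o's formula for $e^{\eta t}V(X_t)$, localization and Fatou's lemma
give the usual bound
\begin{equation}\label{moment}
 p_tV\le e^{-\eta t}V+(1-e^{-\eta t})\,C/\eta\le V+Ct.
\end{equation}
In particular $\inf V\le C/\eta$, so the bounded open set
$S=\{(x,y):V(x)+V(y)<8C/\eta\}$ is not empty. Put
$R=\sup_{(x,y)\in S}|x-y|_\alpha\in(0,\infty)$. Since $S$ is open, the
supremum is not attained. Hence
\begin{equation}\label{far}
 |x-y|_\alpha\ge R\quad\Longrightarrow\quad V(x)+V(y)\ge8C/\eta.
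\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2]{Z}}]\label{T2}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. Take any
$\kappa\ge\theta$ and any $\epsilon$ with
$0<2C\epsilon\le\min\{\lambda_\star\gamma,\phi(R)/(4\alpha)\}$. Continue
$f$ to $[R,\infty)$ as a constant, and consider the semimetric
\[
 d(x,y)=f(|x-y|_\alpha)\,\big(1+\epsilon V(x)+\epsilon V(y)\big).
\]
Then \eqref{contraction} holds with $c=\min\{2C\epsilon,\eta/2\}$ for all
probability measures $\mu,\nu$ which integrate $V$.
\end{theorem}

Let $\lambda^\star=\max\{\lambda_1,\dots,\lambda_n\}$. The choice
$\kappa=2\theta\lambda^\star/\lambda_\star$,
$2C\epsilon=\min\{\lambda_\star\gamma,\phi(R)/(8\alpha)\}$ gives exactly
the semimetric and the rate of \cite[Theorem 2]{Z}:
\begin{align*}
 c&=\min\Big\{\lambda_\star\gamma,\frac{\phi(R)}{8\alpha},\frac\eta2\Big\}\\
 &\ge\frac12\min\Big\{\exp\Big(-\frac{\beta R^2}{8\lambda_\star}
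 -2\theta\frac{\lambda^\star}{\lambda_\star}R\Big)
 \min\Big\{\frac\beta2,\frac1{4\alpha}\Big\},\ \eta\Big\}.
\end{align*}
The choice $\kappa=\theta$ removes the factor
$2\lambda^\star/\lambda_\star$ from the exponent.

\begin{remark}
In \cite{Z} the sum in \eqref{generator} is printed with a factor $1/2$.
This is a misprint: the noise in \eqref{sde} is $\sqrt2\,dW_t$, and the
proof there uses $\LL V$ as the drift of $V(X_t)$, as we do.
\end{remark}

\subsection{Couplings}\label{secCouplings}

Fix $x,y\in\HH$ and put $z=x-y$. Let $(X_t)$ solve \eqref{sde} with
$X_0=x$. Let $(Y_t)$ solve \eqref{sde} with $Y_0=y$ and with $W$ replaced
by
\[
 W'_t=W_t-2B_t\,u,
\]
where the constant vector $u$ and the real process $B$ are chosen in one
of two ways.

\subsubsection{Synchronous coupling}
Take $u=0$, $\sigma=0$ and $B=0$, so that $W'=W$.

\subsubsection{Reflection in a fixed hyperplane}
If $z^l\ne0$, we may take
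\[
 u=\frac{z^l}{|z^l|},\qquad
 \sigma^2=\frac1{\ip{\G^{-1}u}{u}}\ge\lambda_\star,\qquad
 B_t=\sigma^2\ip{\G^{-1}u}{W_t},
\]
where $\G$ is inverted on $\HH^l$.

\medskip
In both cases, for every $h\in\HH$,
\begin{equation}\label{brackets}
 [B]_t=\sigma^2t,\qquad
 [\ip hW,B]_t=\sigma^2\ip hu\,t=-[\ip h{W'},B]_t.
\end{equation}
It follows that $[\ip h{W'}]_t=[\ip hW]_t$. Being a fixed bounded linear
image of $W$, the process $W'$ is therefore a $\G$-Wiener process for the
same filtration, which we take to satisfy the usual conditions. So $X$ and
$Y$ are both strong Markov for this filtration, with kernels $(p_t)$.
Variation of constants gives
\begin{equation}\label{duhamel}
 e^t(X_t-Y_t)=z+N_t\,u+\int_0^te^s\Delta_s\,ds,
\end{equation}
where $N_t=\sqrt8\int_0^te^s\,dB_s$ and $\Delta_s=b(X_s)-b(Y_s)$.

\subsection{Proofs}\label{secProofs}

We use two textbook facts, valid for every continuous cost $d\ge0$ on a
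Polish space.
\begin{itemize}
\item[(i)] The infimum defining $\W_d$ is attained, and $\W_d$ is lower
semicontinuous under weak convergence of its arguments
\cite[Theorem 4.1, Lemmas 4.3 and 4.4]{Vi}.
\item[(ii)] $\W_d$ is convex: $\W_d(E[\mu],E[\nu])\le E[\W_d(\mu,\nu)]$
for random probability measures $\mu,\nu$ \cite[Theorem 4.8]{Vi}.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For Theorem \ref{T1}, set $V\equiv1$, $C=\eta=1$ and $\epsilon=\theta=0$.
In both theorems we then have $d(x,y)=f(|x-y|_\alpha)\,G(x,y)$ with
$G(x,y)=1+\epsilon V(x)+\epsilon V(y)$, where $f$ is concave and
non-decreasing on $[0,\infty)$ and affine on $[R,\infty)$. From now on
$f'(R)$ and $f''(R)$ denote right derivatives. Put
\[
 w_t(x,y)=\W_d(\delta_xp_t,\delta_yp_t),\qquad
 \dot w(x,y)=\limsup_{t\downarrow0}\frac{w_t(x,y)-d(x,y)}t.
\]
By (i), $w$ is lower semicontinuous, and thus measurable, in $(t,x,y)$.
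The next two lemmas are proved afterwards.

\begin{lemma}\label{lemCrude}
There is a constant $K\ge0$ such that $w_t\le e^{Kt}d$ for all $t\ge0$.
\end{lemma}

\begin{lemma}\label{lemZero}
Let $r=|x-y|_\alpha>0$. Take $\sigma$ from the synchronous coupling if
$x^l=y^l$, and from the reflection otherwise. Then
\[
 \dot w(x,y)\le J\,G(x,y)+\epsilon f(r)\big(2C-\eta V(x)-\eta V(y)\big),
\]
where $J=a(x,y)f'(r)+4\sigma^2\big(f''(r)+\theta f'(r)\big)$.
\end{lemma}

\emph{Step 1: $\dot w\le-cd$.} On the diagonal both sides vanish.

Let $0<r<R$. If $x^l=y^l$, then $\sigma=0$ and $a\le-r/\alpha$ by Lemma
\ref{lemNorm}, so \eqref{fbounds} gives $J\le-\phi(R)f(r)/(2\alpha)$. If
$x^l\ne y^l$, then $\sigma^2\ge\lambda_\star$, $a\le\beta r$ and
$f''+\theta f'\le f''+\kappa f'\le0$, so \eqref{fode} gives
$J\le-2\lambda_\star\gamma f(r)$. As $G\ge1$, in either case
\[
 \dot w\le-\Big(\min\Big\{\frac{\phi(R)}{2\alpha},
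 2\lambda_\star\gamma\Big\}-2C\epsilon\Big)\,d\le-cd.
\]

Let $r\ge R$. In Theorem \ref{T1}, Assumption \ref{A3} gives
$\dot w\le J\le-(1-M)\,r\,\phi(R)/2\le-cd$. In Theorem \ref{T2} we have
$J=0$, and \eqref{far} gives
\[
 \dot w\le-f(r)\Big(2C\epsilon+\frac\eta2
 \big(\epsilon V(x)+\epsilon V(y)\big)\Big)\le-cd.
\]

\emph{Step 2: from time zero to all times.} Let
$\psi(t)=\W_d(\mu p_t,\nu p_t)$, and let $\Gamma_t$ be an optimal coupling
of $\mu p_t$ and $\nu p_t$. The semigroup property and (ii) give
$\psi(t+h)\le\int w_h\,d\Gamma_t$. Since $\psi(0)<\infty$, Lemma
\ref{lemCrude} shows that $\psi$ is finite. It also shows that
$(w_h-d)/h\le(e^K-1)\,d$ for $0<h\le1$. Fatou's lemma and Step 1 now yield
\[
 \limsup_{h\downarrow0}\frac{\psi(t+h)-\psi(t)}h
 \le\int\dot w\,d\Gamma_t\le-c\,\psi(t).
\]
So the upper right derivative of $v(t)=e^{ct}\psi(t)$ is nowhere positive,
and $v$ is lower semicontinuous by (i). For $T,\xi>0$, the set
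$\{t\in[0,T]:v(t)\le v(0)+\xi t\}$ is therefore closed and contains $0$,
and its maximum cannot be smaller than $T$. Letting $\xi\downarrow0$ gives
$v(T)\le v(0)$, which is \eqref{contraction}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCrude}]
Use the synchronous coupling, and let $\ell$ be a Lipschitz constant of
$b$ for $|\cdot|_\alpha$. By \eqref{duhamel} and Gronwall's lemma,
$|X_t-Y_t|_\alpha\le e^{\ell t}|x-y|_\alpha$. As $f$ is non-decreasing and
concave with $f(0)=0$, we get
$f(|X_t-Y_t|_\alpha)\le e^{\ell t}f(|x-y|_\alpha)$. By \eqref{moment},
$E[G(X_t,Y_t)]\le G(x,y)+2C\epsilon t\le e^{2C\epsilon t}G(x,y)$. Take
$K=\ell+2C\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemZero}]
Use the coupling named in the statement. As long as $|N_t|\le|z^l|$, we
have $|z+N_tu|_\alpha=r+N_t$. (If $z^l=0$, this holds for all $t$, because
$N=0$.) The triangle inequality in \eqref{duhamel} then gives
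\begin{equation}\label{rho}
 |X_t-Y_t|_\alpha\le\rho_t
 :=e^{-t}\Big(r+N_t+\int_0^te^s|\Delta_s|_\alpha\,ds\Big).
\end{equation}
Note that $\rho_0=r$ and
$d\rho_t=(|\Delta_t|_\alpha-\rho_t)\,dt+\sqrt8\,dB_t$.

Let $F=f$ if $r<R$. If $r\ge R$, let $F$ be the affine function which
agrees with $f$ on $[R,\infty)$. Then $F\ge f$ by concavity, and $F$ is
smooth on $[r-\delta,r+\delta]$ for some $\delta\in(0,r)$. By continuity
of paths, the stopping time
\[
 \tau=\inf\big\{t\ge0:\ |N_t|>|z^l|\ \text{ or }\
 |\rho_t-r|+|X_t-x|+|Y_t-y|>\delta\big\}
\]
is almost surely positive. For $t\le\tau$, the process
$Q_t=F(\rho_t)\,G(X_t,Y_t)$ is bounded by a constant $q$. It satisfies
$Q_0=d(x,y)$ and, by \eqref{rho}, $Q_t\ge d(X_t,Y_t)$.

The strong Markov property gives
$\delta_xp_t=E[\delta_{X_{t\wedge\tau}}p_{t-t\wedge\tau}]$, and likewise
for $y$ and $Y$. Hence (ii) and Lemma \ref{lemCrude} imply
\begin{equation}\label{stop}
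 w_t(x,y)\le E\big[e^{K(t-t\wedge\tau)}Q_{t\wedge\tau}\big]
 \le E[Q_{t\wedge\tau}]+q\,(e^{Kt}-1)\,P[\tau<t].
\end{equation}
The last term is $o(t)$ as $t\downarrow0$.

By It\^o's formula \cite[Theorem 2.9]{GM} and \eqref{brackets}, the drift
of $Q$ on $[0,\tau]$ is
\begin{align*}
 A_t={}&\big((|\Delta_t|_\alpha-\rho_t)F'(\rho_t)
        +4\sigma^2F''(\rho_t)\big)\,G(X_t,Y_t)\\
 &+4\sigma^2F'(\rho_t)\,\epsilon\,\ip{\D V(X_t)-\D V(Y_t)}{u}
  +\epsilon F(\rho_t)\big(\LL V(X_t)+\LL V(Y_t)\big).
\end{align*}
On $[0,\tau]$ this drift is continuous, and both it and the integrands of
the martingale part are bounded by constants. By dominated convergence,
\[
 \frac{E[Q_{t\wedge\tau}]-Q_0}t
 =E\Big[\frac1t\int_0^{t\wedge\tau}A_s\,ds\Big]\longrightarrow A_0
 \qquad(t\downarrow0).
\]
Together with \eqref{stop}, this shows $\dot w(x,y)\le A_0$. Finally,
$F,F',F''$ agree with $f,f',f''$ at $r$, and we have
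$|\Delta_0|_\alpha-\rho_0=a(x,y)$,
$\epsilon\ip{\D V(x)-\D V(y)}u\le\theta\,G(x,y)$ and $\LL V\le C-\eta V$.
\end{proof}

\section{Applications}\label{secApplications}

The consequences drawn in \cite{Z} for invariant measures, gradient bounds
and ergodic averages rest on \eqref{contraction} and the form of $d$, so
they are unaffected by the change of proof. For the sampling drift
$b=-\G\nabla U$, Section 3 of \cite{Z} uses one-sided versions of
Assumptions \ref{A1} and \ref{A3}. Our argument covers them too. Write
$z=x-y$ and $\Delta=b(x)-b(y)$. For $j\in\{l,h\}$, put
$s^j=\ip{z^j}{\Delta}/|z^j|$ if $z^j\ne0$, and $s^j=0$ otherwise.

\begin{corollary}
For Lipschitz $b$, both theorems remain valid if the inequalities of
Assumption \ref{A1} are weakened to
\[
 s^h\le H_l|z^l|+H_h|z^h|,\qquad s^l\le L_l|z^l|+L_h|z^h|,
\]
and that of Assumption \ref{A3} to $s^l+\alpha s^h\le M|z|_\alpha$ for
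$|z|_\alpha\ge R$.
\end{corollary}

\begin{proof}
The two assumptions were used only to bound $a(x,y)$ in Step 1. Let
$r=|z|_\alpha>0$. Repeat the proof of Lemma \ref{lemZero} with the
integrating factor $e^{kt}$ in place of $e^t$. Then $\Delta_s$ becomes
$\Delta_s+(k-1)(X_s-Y_s)$ in \eqref{duhamel}, and the lemma holds with $a$
replaced by $|\Delta+(k-1)z|_\alpha-kr$. Letting $k\to\infty$, it holds
with
\[
 \bar a=\bar s^{\,l}+\alpha\bar s^{\,h}-r,
\]
where $\bar s^{\,j}=s^j$ if $z^j\ne0$, and $\bar s^{\,j}=|\Delta^j|$
otherwise. The assumed inequalities pass from $s$ to $\bar s$. Indeed, at
most one $z^j$ vanishes, and if $z^j=0\ne\Delta^j$, we apply them to the
pair $(x+\xi\Delta^j,y)$, whose distance exceeds $r$, and let
$\xi\downarrow0$. As in Lemma \ref{lemNorm} we obtain
$\bar a\le\beta|z^l|-|z^h|$. In Theorem \ref{T1} we also obtain
$\bar a\le-(1-M)r$ for $r\ge R$. These are the bounds needed in Step 1.
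\end{proof}

\end{document}
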